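\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\bF{{\mathbb F}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}

\begin{document}

\title{On the size of a 1-system of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
We prove that a set of pairwise non-homotopic simple closed curves on a closed, oriented surface of genus $g$, any two of which intersect at most once, has at most $(6+o(1))g^2$ elements.
The constant is within a factor of $3/2$ of the best possible.
We also find the sharp asymptotics for the number of these curves that can cross a single curve: the maximum lies between $4g^2-4g$ and $4g^2$.
The proofs combine homology modulo 2 with a left-ordering of the fundamental group.

\vspace{.1in}

\section{Introduction.}

Let $S_g$ denote the closed, oriented surface of genus $g \ge 2$.
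A {\em 1-system} on $S_g$ is a set of essential, pairwise non-homotopic, simple closed curves, no two of which meet more than once.
The question of how large it can be goes back to Juvan, Malni{\v c}, and Mohar \cite{jmm} and to Farb and Leininger.
Malestein, Rivin, and Theran built 1-systems with roughly $g^2$ curves \cite{mrt}.
Upper bounds came more slowly.
Przytycki solved the analogous problem for arcs and deduced a bound of order $g^3$ \cite{prz}.
Aougab, Biringer, and Gaster lowered it to $g^3/(\log g)^2$ \cite{abg}, and Greene to $g^2 \log g$ \cite{greene}.
Recently, Aougab and Gaster reached the right order of growth with the bound $2016|\chi|^2+338|\chi|$, which is about $8064 g^2$ \cite{ag}.
What remains is the leading constant.

Our main result comes within a factor of $3/2$ of it:

\begin{thm}
\label{thm: main}
Every 1-system $\Gamma$ on $S_g$ satisfies $|\Gamma| \le 6g^2 + O(g^2/\log g)$.
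\end{thm}

The arguments of \cite{prz,abg,greene} all rest on a bound for the number of curves in a 1-system that cross one fixed curve.
Przytycki's theorem on arcs shows that this number is at most about $16g^2$.
We determine it asymptotically:

\begin{thm}
\label{thm: degree}
If $\Gamma$ is a 1-system on $S_g$ and some simple closed curve crosses each curve of $\Gamma$ exactly once, then $|\Gamma| \le 4g^2$.
For every $g \ge 2$, there is such a 1-system with $|\Gamma| = 4g^2-4g$.
\end{thm}

Thus, the largest 1-system on $S_g$ has between $(4-o(1))g^2$ and $(6+o(1))g^2$ curves.
We expect that the lower bound is the truth, but we do not prove this.

The method does not use Przytycki's theorem or his area estimate.
A 1-system contains at most $2g+1$ curves that cross in pairs, for a reason of homology modulo 2 \cite[Section 5]{mrt}.
It contains at most $3g-3$ disjoint curves, and at most $2g-2$ disjoint curves that cross a given curve once, for a reason of Euler characteristic.
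Our bounds are, to leading order, the products $(2g+1)(3g-3)$ and $(2g+1)(2g-2)$.
To multiply the two estimates, we attach to each curve the tensor product of its class modulo 2 and its class in a twisted homology group, and we pair these tensors with one another.
The first factor erases the contribution of every pair of crossing curves, as in Haemers's rank bound in graph theory \cite{haemers}.
The contribution of a pair of disjoint curves is either trivial or positive in a suitable ordering of the fundamental group (Lemma \ref{lem: order}).
This forces the matrix of pairings to have full rank (Lemmas \ref{lem: full} and \ref{lem: matrix}).

Theorem \ref{thm: degree} follows directly.
For Theorem \ref{thm: main}, we sort the curves by the first member of a list of disjoint curves that they cross (Theorem \ref{thm: bands}).
Cutting along disjoint curves from the system is also the starting point of \cite{prz,ag}.
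The curves left over have few crossings, and an inequality of Hubard and Parlier \cite{hp} shows that there are few of them.

\section{The main argument.}

Let $\bF$ denote the field of two elements.
We keep all curves transverse and free of triple points.
Set $H = H_1(S_g;\bF)$ and $V = \bF \oplus H$, so that $V$ has dimension $n = 2g+1$.
Give $V$ the symmetric bilinear form $(a,x)\cdot(b,y) = ab + x \cdot y$, where $x \cdot y$ is the intersection pairing.
For a simple closed curve $\gamma$, set $\hat\gamma = (1,[\gamma]) \in V$.
For curves $\gamma,\gamma'$ in a 1-system, we have
\begin{equation}
\label{eq: labels}
\hat\gamma \cdot \hat\gamma' =
\begin{cases}
1 & \text{if $\gamma$ and $\gamma'$ are equal or disjoint,} \\
0 & \text{if they cross.}
\end{cases}
\end{equation}

A {\em left order} on a group is a total order that is invariant under left multiplication, and an element $h$ is {\em positive} if $h>1$.
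Let $\Sigma$ be a compact, connected, oriented surface with $\chi(\Sigma)<0$, and let $p \in \partial \Sigma$.
Call a simple loop based at $p$ {\em clockwise} if it meets $\partial\Sigma$ only at $p$ and, looking into $\Sigma$ from $p$, its initial segment lies to the left of its terminal segment.

\begin{lem}
\label{lem: order}
There is a left order on $\pi_1(\Sigma,p)$ in which every nontrivial class represented by a clockwise loop is positive.
\end{lem}

\begin{proof}
Fix a short arc $e$ from $p$ to an interior point $x$, and regard $x$ as a puncture.
We use Thurston's order on the homotopy classes of arcs from $p$ to $x$ (see \cite{sw}).
It is defined by lifting the arcs to the universal cover of $\Sigma \setminus \{x\}$, starting at a fixed lift of $p$, and comparing their endpoints at infinity from left to right.
This is a total order, and it is preserved by the homeomorphisms of $(\Sigma,x)$ that fix $\partial \Sigma$ pointwise.
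Two non-homotopic arcs with disjoint interiors are ordered in the same way as their initial segments.

Use $e$ to identify $\pi_1(\Sigma,p)$ with $\pi_1(\Sigma,x)$.
This group acts on the classes of arcs by pushing $x$ around loops.
Pushing around $h$ carries $e$ to an arc $e_h$ for which the loop $e_h \bar e$ represents $h$, so $e_h$ and $e$ are not homotopic unless $h=1$.
Declare $h$ to be positive if $e_h$ lies to the left of $e$.
The action preserves the order on arcs.
Hence a product of positive elements is positive, and for $h \ne 1$, exactly one of $h$ and $h^{-1}$ is positive.
We obtain a left order by setting $h<h'$ when $h^{-1}h'$ is positive.

Suppose that a clockwise loop represents $h \ne 1$.
After an isotopy, it has the form $e' \bar e$, where $e'$ and $e$ have disjoint interiors and $e'$ leaves $p$ to the left of $e$.
Shrink $e$ along itself until it is very short, swing it onto the initial segment of $e'$, and lengthen it along $e'$.
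This isotopy of embedded arcs pushes $x$ around $h$.
Therefore $e_h = e'$, and $h$ is positive.
\end{proof}

A $d \times d$ matrix over a ring is {\em full} if it is not the product of a $d \times r$ matrix and an $r \times d$ matrix with $r<d$.
The next lemma counts leading terms on a tree.
The idea comes from the proofs of the Hanna Neumann conjecture by Mineyev and Dicks \cite{mineyev,dicks}; for related inequalities over group algebras, see \cite{jl,st}.

\begin{lem}
\label{lem: full}
Let $\pi$ be a finitely generated free group with a left order, and let $R = \bF[\pi]$.
Suppose that $M = L+U$, where $L \in GL_d(\bF)$ and each entry of $U$ is a sum of positive elements of $\pi$.
Then $M$ is full over $R$.
\end{lem}

\begin{proof}
Suppose that $M=AB$, where $A$ has $r$ columns.
Multiplying on the left by $L^{-1}$, we may assume that $L$ is the identity.
The map $w \mapsto (wB,w)$ on row vectors embeds the left module $R^r$ in $R^{d+r}$.
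The latter has an $\bF$-basis consisting of the vectors $he_j$, with $h \in \pi$ and $1 \le j \le d+r$.
Order this basis so that the vectors with $j \le d$ precede all the others, and so that within each of the two groups we compare $h$ first and $j$ second.
Left multiplication by $\pi$ preserves this order.

Define the {\em lead} of a nonzero $w \in R^r$ to be the least basis vector that appears in $(wB,w)$.
The lead of $hw$ is $h$ times the lead of $w$.
By Gaussian elimination, a finite-dimensional $\bF$-subspace $E \subset R^r$ has exactly $\dim E$ different leads.
By the hypothesis on $M$, the $j$-th row of $A$ has lead $e_j$.

Let $s$ range over a free basis of $\pi$, and consider the Cayley tree with edges $\{h,sh\}$.
For a finite set $X \subset \pi$, the quantity
\[
\chi(X) = |X| - \sum_s |X \cap sX|
\]
is the number of components of the forest that $X$ spans.
Let $E(X) \subset R^r$ denote the space of vectors whose entries are supported on $X$.
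It has dimension $r|X|$.

Choose a finite set $T$ that spans a tree and supports every entry of $A$, and let $\Lambda$ be the set of leads of $E(T)$.
Then $|\Lambda| = r|T|$.
The leads of $E(T \cap sT) = E(T) \cap sE(T)$ belong to $\Lambda \cap s\Lambda$, so $|\Lambda \cap s\Lambda| \ge r|T \cap sT|$.
Setting $X_j = \{h \, | \, he_j \in \Lambda\}$, we obtain
\[
\sum_{j=1}^{d+r} \chi(X_j) = |\Lambda| - \sum_s |\Lambda \cap s \Lambda| \le r \chi(T) = r.
\]
The sets $X_1,\dots,X_d$ are nonempty, since they contain $1$.
Hence $d \le r$.
\end{proof}

We next set up a pairing, in the generality needed for both theorems.
Let $\Gamma$ be a 1-system, and let $\alpha_1,\dots,\alpha_m$ be disjoint simple closed curves, each of which crosses each curve of $\Gamma$ at most once.
Form $\Sigma$ by removing from $S_g$ a small open disk centered on each $\alpha_i$ and disjoint from the curves of $\Gamma$.
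The rest of $\alpha_i$ is a properly embedded arc.
Thicken these arcs to disjoint rectangles $B_i = [0,1] \times [-1,1]$, oriented like $\Sigma$, with core $[0,1]\times\{0\}$ and with vertical sides on $\partial \Sigma$.
We arrange that a curve $\gamma \in \Gamma$ meets $B_i$ in a single segment $\{t_i(\gamma)\} \times [-1,1]$ if it crosses $\alpha_i$, and misses $B_i$ otherwise.
Mark the points $p_i = (0,\frac12)$ and $q_i = (1,-\frac12)$ of $B_i$, and let $Y \subset \partial\Sigma$ be the set of all $2m$ marked points.

Let $\tilde\Sigma$ be the universal cover, $\pi$ its deck group, $R = \bF[\pi]$, and $W = H_1(\tilde\Sigma,\tilde Y;\bF)$.
The pair $(\Sigma,Y)$ is homotopy equivalent to a graph with vertex set $Y$, so $W$ is a free left $R$-module of rank
\begin{equation}
\label{eq: rank}
|Y| - \chi(\Sigma) = 2g-2+3m.
\end{equation}
If $f$ is a properly embedded compact arc in $\tilde\Sigma$ that avoids $\tilde Y$, then intersection numbers modulo 2 define an $R$-linear map
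\[
\langle \, \cdot \, , f \rangle : W \to R, \qquad \langle w,f \rangle = \sum_{h \in \pi} (w \cdot hf) \, h.
\]
For $v' \in V$, we define an $R$-linear map on $V \otimes_\bF W$ by $\langle v \otimes w, v' \otimes f \rangle = (v \cdot v') \langle w,f \rangle$.

Fix an index $i$, a lift $\tilde B_i$ of $B_i$, and a set $\Gamma_i \subset \Gamma$ of curves that cross $\alpha_i$.
For $\gamma \in \Gamma_i$, lift the part of $\gamma$ outside $B_i$ to an arc $a_\gamma$ that starts at the point $(t_i(\gamma),1)$ of $\tilde B_i$.
It ends at the point $(t_i(\gamma),-1)$ of a translate $h_\gamma \tilde B_i$.
Extend $a_\gamma$ by straight segments in these two rectangles, in two ways:
\begin{itemize}
\item
the arc $z_\gamma$ runs from $(0,\frac12) \in \tilde B_i$ through $a_\gamma$ to $(1,-\frac12) \in h_\gamma \tilde B_i$;
\item
the arc $f_\gamma$ runs from $(1,\frac12) \in \tilde B_i$ through $a_\gamma$ to $(0,-\frac12) \in h_\gamma \tilde B_i$.
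\end{itemize}
Thus $z_\gamma$ defines an element of $W$, while $f_\gamma$ avoids $\tilde Y$.

\begin{lem}
\label{lem: matrix}
The matrix $M_i = \big( \langle \hat\gamma \otimes z_\gamma, \hat\gamma' \otimes f_{\gamma'} \rangle \big)_{\gamma,\gamma' \in \Gamma_i}$ is full over $R$.
\end{lem}

\begin{proof}
By \eqref{eq: labels}, the entry indexed by $(\gamma,\gamma')$ vanishes if the two curves cross, and it equals $\langle z_\gamma, f_{\gamma'} \rangle$ otherwise.
Suppose that they are disjoint, and write $t = t_i(\gamma)$ and $t' = t_i(\gamma')$.
The projections of $z_\gamma$ and $f_{\gamma'}$ to $\Sigma$ cross exactly once.
The crossing lies in the upper half of $B_i$ if $t'<t$, and in the lower half if $t'>t$.
If $\gamma'=\gamma$, then we push $f_\gamma$ off of $a_\gamma$ in the direction of decreasing $t$, and we again find a single crossing in the upper half.
Therefore,
\[
\langle z_\gamma, f_{\gamma'} \rangle =
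\begin{cases}
1 & \text{if } t' \le t, \\
h_\gamma h_{\gamma'}^{-1} & \text{if } t' > t.
\end{cases}
\]

Identify $\pi$ with $\pi_1(\Sigma,p_i)$ using the lift of $p_i$ in $\tilde B_i$.
When $t'>t$, the element $h_\gamma h_{\gamma'}^{-1}$ is represented by the following loop.
Go straight from $p_i$ to $(t,1)$, follow $\gamma$ to $(t,-1)$, follow the bottom of $B_i$ to $(t',-1)$, follow $\gamma'$ back to $(t',1)$, and return straight to $p_i$.
This loop is simple because $\gamma$ and $\gamma'$ are disjoint, and it is clockwise because $t<t'$.
It is nontrivial because $\gamma$ and $\gamma'$ are not homotopic.
Hence $h_\gamma h_{\gamma'}^{-1}$ is positive in the order of Lemma \ref{lem: order}.

List the curves of $\Gamma_i$ by increasing $t_i$.
We have shown that $M_i = L+U$, where $L$ is a lower triangular matrix over $\bF$ with 1's on the diagonal, and every nonzero entry of $U$ is a positive element of $\pi$.
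Lemma \ref{lem: full} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: degree}]
Suppose that $\alpha_1$ crosses each curve of $\Gamma \ne \emptyset$ once, and take $m=1$ and $\Gamma_1 = \Gamma$.
Each vector $\hat\gamma$ is orthogonal to $\hat\alpha_1$, so these vectors lie in a subspace of $V$ of dimension $2g$.
Cutting $\Sigma$ along the core of $B_1$ leaves a connected surface $\Sigma'$ of Euler characteristic $2-2g$, which contains the projection of every $z_\gamma$.
The pair $(\Sigma',Y)$ is homotopy equivalent to a graph with two vertices and $2g$ edges, so the $z_\gamma$ lie in a submodule of $W$ with $2g$ generators.

It follows that each $\hat\gamma \otimes z_\gamma$ is an $R$-linear combination of $4g^2$ fixed elements $b_k \in V \otimes W$.
Thus $M_1 = AB$, where $A$ records the coefficients and $B$ has entries $\langle b_k, \hat\gamma' \otimes f_{\gamma'} \rangle$.
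Lemma \ref{lem: matrix} now gives $|\Gamma| \le 4g^2$.

The example uses half great circles, as in the antipodal drawings of complete graphs in \cite{mohar}.
Choose $g$ axes of the round sphere, no three of them coplanar, with poles $\pm u_1,\dots,\pm u_g$.
For each $j$, the $2g-2$ points $\pm u_k$ with $k \ne j$ lie on different meridians from $u_j$ to $-u_j$.
These meridians cut the sphere into $2g-2$ open lunes.
In each lune, choose two meridians from $u_j$ to $-u_j$, and say that they have {\em index} $j$ and {\em types} $0$ and $1$.
Chosen meridians of different indices lie on different great circles.
These circles meet in a pair of antipodal points, only one of which lies on either meridian, so the meridians meet at most once.
Finally, choose a great circle $\alpha$ that misses all the poles.
It crosses every meridian once.

Remove very small round disks about the poles.
For each $j$, join the boundary circles about $u_j$ and $-u_j$ by a tube $[0,1] \times S^1$, matching longitudes about the $j$-th axis.
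The result is $S_g$.
Close up a meridian of index $j$ and longitude $\theta$ through the $j$-th tube, using the path $s \mapsto (s,\theta)$ for type $0$ and $s \mapsto (s,\theta+2\pi s)$ for type $1$.
We obtain $2g(2g-2)$ simple closed curves, each of which crosses $\alpha$ once.
Two curves of the same index are disjoint if they have the same type, and they cross once otherwise.

It remains to check that no two of the curves are homotopic.
Let $\mu_j$ be the waist of the $j$-th tube.
It crosses the curves of index $j$ once and misses the others, so it distinguishes the indices.
Curves of the same index and different types are not homotopic, since they cross once.
Two curves of the same index $j$ and the same type, if homotopic, would cobound an annulus.
Their meridians are separated on both sides by poles, so the annulus would contain a copy of $\mu_k$ for some $k \ne j$.
This is impossible, since $\mu_k$ is essential and misses $\mu_j$, whereas the core of the annulus crosses $\mu_j$ once.
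\end{proof}

The upper bound used the hypothesis on intersections only through \eqref{eq: labels}.
It therefore holds as well when any two of the curves are either disjoint or cross an odd number of times.

\section{Extending the argument.}

A general 1-system need not have a curve that crosses all the others, so we use several.
Applying Theorem \ref{thm: degree} to each of them separately would cost $4g^2$ apiece.
The next result shows that each costs only $O(g)$.

\begin{thm}
\label{thm: bands}
Let $\Gamma$ be a 1-system on $S_g$, and let $\alpha_1,\dots,\alpha_m$ be disjoint simple closed curves.
Suppose that each curve of $\Gamma$ crosses at least one $\alpha_i$, and crosses each $\alpha_i$ at most once.
Then
\[
|\Gamma| \le (2g+1)(3g-3+5m).
\]
\end{thm}

We need a theorem of Cohn: {\em the group algebra $R$ of a free group over a field embeds in a division ring $\cD$ over which every full square matrix over $R$ is invertible} (\cite[Chapter 7]{cohn}; see also \cite{lewin}).

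\begin{proof}
We may assume that $m \ge 1$.
Let $\Gamma_i$ be the set of curves in $\Gamma$ that cross $\alpha_i$ and miss $\alpha_1,\dots,\alpha_{i-1}$.
These sets partition $\Gamma$, and we adopt the notation of the previous section for each of them.
A curve $\gamma' \in \Gamma_j$ may also cross $\alpha_i$ for $i>j$, so the matrices $M_i$ do not simply combine into a block diagonal matrix.
We isolate the part of $\Gamma_i$ that the earlier curves do not detect.
Let $X_i \subset \bF^{\Gamma_i}$ be the space of vectors $c$ such that
\begin{equation}
\label{eq: X}
\sum_{\gamma \in \Gamma_i, \ t_i(\gamma) > t_i(\gamma')} c_\gamma \, \hat\gamma \cdot \hat\gamma' = 0
\end{equation}
for every $\gamma' \in \Gamma_1 \cup \dots \cup \Gamma_{i-1}$ that crosses $\alpha_i$.
We bound $\sum_i \dim X_i$ from below and from above.

\smallskip

{\em The lower bound.}
Consider the $V$-valued functions $\phi$ on the complementary regions of $\Gamma$ in $S_g$ with the following property: for some $c \in \bF^\Gamma$, the value of $\phi$ changes by $c_\gamma \hat\gamma$ whenever we cross a curve $\gamma$.
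The function determines $c$.
Conversely, $c$ arises from such a function if and only if $\sum_\gamma c_\gamma \, \hat\gamma \otimes [\gamma]$ vanishes in $V \otimes H$, and the function is then unique up to adding a constant.

If $[\gamma]$ has coordinates $x_1,\dots,x_{2g}$, then the coordinates of $\hat\gamma \otimes [\gamma]$ are the products $x_ax_b$ and the values $x_a = x_a^2$.
These tensors therefore span a space of dimension at most $\binom{2g+1}{2} = gn$, and our functions form a space of dimension at least $|\Gamma| - gn + n$.
Let $\cP_1$ be the subspace of those that vanish on all $m$ removed disks.
Then
\[
\dim \cP_1 \ge |\Gamma| - (g-1+m)n.
\]

Let $\phi \in \cP_1$ and $\gamma' \in \Gamma$.
As we travel along one side of $\gamma'$, the value of $\phi$ changes only by the vectors $\hat\gamma$ of curves that cross $\gamma'$.
By \eqref{eq: labels}, the scalar $\hat\gamma' \cdot \phi$ is constant along each side of $\gamma'$, and the two constants differ by $c_{\gamma'}$.
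Let $\cP_i \subset \cP_1$ consist of the functions for which both constants vanish for every $\gamma' \in \Gamma_1 \cup \dots \cup \Gamma_{i-1}$.
If $\phi \in \cP_{m+1}$, then $c=0$, so $\phi$ is constant and hence zero.

Suppose that $\phi \in \cP_i$.
Then $c$ vanishes on $\Gamma_j$ for $j<i$, and the curves in $\Gamma_j$ miss $B_i$ for $j>i$.
Since $\phi$ vanishes at the ends of $B_i$, its value at a generic point $(t,0)$ of $B_i$ is
\[
\sum_{\gamma \in \Gamma_i, \ t_i(\gamma) > t} c_\gamma \hat\gamma.
\]
Taking $t$ close to $t_i(\gamma')$, we see that the restriction of $c$ to $\Gamma_i$ satisfies \eqref{eq: X}.
If this restriction is zero, then $\phi$ vanishes along the core of $B_i$, which every curve of $\Gamma_i$ crosses, so $\phi \in \cP_{i+1}$.
Hence $\dim \cP_i - \dim \cP_{i+1} \le \dim X_i$.
Summing over $i$ gives
\begin{equation}
\label{eq: lower}
\sum_{i=1}^m \dim X_i \ge |\Gamma| - (g-1+m)n.
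\end{equation}

\smallskip

{\em The upper bound.}
By \eqref{eq: rank}, the left $\cD$-vector space $\cW = \cD \otimes_R (V \otimes_\bF W)$ has dimension $(2g-2+3m)n$.
Pairing with $\hat\gamma' \otimes f_{\gamma'}$ for all $\gamma' \in \Gamma_j$ defines a linear map $\Phi_j : \cW \to \cD^{\Gamma_j}$.

For $\gamma \in \Gamma_i$, let $\sigma_\gamma$ be the horizontal segment in $\tilde B_i$ from $(0,\frac12)$ to $(t_i(\gamma),\frac12)$.
Let $\lambda_\gamma \in W$ be the path that follows $\sigma_\gamma$, travels upward along one period of the lift of $\gamma$, and returns along $h_\gamma \sigma_\gamma$.
Let $\theta_i \in W$ be the segment in $\tilde B_i$ joining the lifts of $p_i$ and $q_i$.
A class in $W$ is determined by its boundary, so
\begin{equation}
\label{eq: lambda}
\lambda_\gamma = z_\gamma + h_\gamma \theta_i.
\end{equation}
Since $h_\gamma \ne 1$, we may define, for $c \in X_i$,
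\[
u(c) = \sum_{\gamma \in \Gamma_i} c_\gamma \, (1+h_\gamma)^{-1} (\hat\gamma \otimes \lambda_\gamma) \in \cW.
\]
Let $E_i \subset \cW$ be the $\cD$-span of these vectors.

First, we claim that $\Phi_j(E_i) = 0$ for $j<i$.
Fix $\gamma' \in \Gamma_j$.
Only the curves $\gamma \in \Gamma_i$ disjoint from $\gamma'$ contribute to $\langle u(c), \hat\gamma' \otimes f_{\gamma'} \rangle$.
Such a curve also misses $B_j$, and $f_{\gamma'}$ projects into $\gamma' \cup B_j$.
Hence $\lambda_\gamma$ can meet the translates of $f_{\gamma'}$ only along $\sigma_\gamma$ and $h_\gamma\sigma_\gamma$.
If $\gamma'$ misses $\alpha_i$, then there are no such intersections.
Otherwise, exactly one translate $kf_{\gamma'}$ meets $\tilde B_i$, and $k \in \pi$ does not depend on $\gamma$.
In this case, $\langle \lambda_\gamma, f_{\gamma'} \rangle$ equals $(1+h_\gamma)k$ if $t_i(\gamma) > t_i(\gamma')$, and it vanishes otherwise.
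Thus $\langle u(c), \hat\gamma' \otimes f_{\gamma'} \rangle$ is $k$ times the left side of \eqref{eq: X}, which is zero.

Second, we claim that $\dim \Phi_i(E_i) \ge \dim X_i - n$.
By Lemma \ref{lem: matrix} and Cohn's theorem, $M_i$ is invertible over $\cD$.
Its rows $\Phi_i(\hat\gamma \otimes z_\gamma)$ are therefore linearly independent.
It follows that the vectors
\[
\sum_{\gamma \in \Gamma_i} c_\gamma \, (1+h_\gamma)^{-1} \Phi_i(\hat\gamma \otimes z_\gamma), \qquad c \in X_i,
\]
span a space of dimension $\dim X_i$.
By \eqref{eq: lambda}, each differs from $\Phi_i(u(c))$ by an element of the span of $\Phi_i(V \otimes \theta_i)$.
This span has dimension at most $n$, and the claim follows.

For each $i$, choose vectors in $E_i$ that map to a basis of $\Phi_i(E_i)$.
Taken together, they are linearly independent.
Indeed, given a nontrivial relation among them, take the least $i$ that occurs in it and apply $\Phi_i$; the first claim yields a contradiction.
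The second claim now gives
\begin{equation}
\label{eq: upper}
\sum_{i=1}^m (\dim X_i - n) \le (2g-2+3m)n.
\end{equation}
Together, \eqref{eq: lower} and \eqref{eq: upper} show that $|\Gamma| \le (3g-3+5m)n$.
\end{proof}

The last ingredient is the following case of \cite[Theorem 1.2]{hp}: {\em a set of $k \ge e^6(2g-1)$ pairwise non-homotopic, essential, simple closed curves on $S_g$ has more than
\[
\frac{k^2}{128(2g-2)} \, \log^2 \frac{k}{e^6(2g-1)}
\]
crossings in total.}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Set $K = g \log g$, and delete curves from $\Gamma$ in stages.
At stage $i$, if some remaining curve crosses more than $K$ other remaining curves, then call it $\alpha_i$ and delete all the remaining curves that cross it.
Suppose that the process stops after $m$ stages.
Let $\Gamma'$ be the set of deleted curves and $\Gamma''$ the set of those that remain.

The curves $\alpha_1,\dots,\alpha_m$ are distinct, disjoint members of $\Gamma''$, so $m \le 3g-3$.
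Theorem \ref{thm: bands} applies to $\Gamma'$, and it shows at once that $|\Gamma'| = O(g^2)$.
Each stage deletes more than $K$ curves, so in fact $m = O(g/\log g)$.
A second application of Theorem \ref{thm: bands} gives
\[
|\Gamma'| \le (2g+1)(3g-3+5m) \le 6g^2 + O(g^2/\log g).
\]

The $k = |\Gamma''|$ remaining curves have at most $kK/2$ crossings.
Suppose that $k \ge e^6(2g-1)\sqrt g$.
Then the inequality of Hubard and Parlier gives
\[
\frac{kK}{2} > \frac{k^2}{256g} \cdot \frac{\log^2 g}{4},
\]
so $k < 512g^2/\log g$.
Otherwise, $k = O(g^{3/2})$.
In both cases, $|\Gamma''| = O(g^2/\log g)$, and the theorem follows.
\end{proof}

If we take $K=0$ instead, then the remaining curves are disjoint, and we do not need \cite{hp}.
This gives the explicit bound $|\Gamma| \le 6(2g+1)(3g-3) + (3g-3) < 36g^2$ for every $g \ge 2$.

The gap between the constants $4$ and $6$ comes from the term $gn$ in \eqref{eq: lower}.
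It mirrors the gap between $2g-2$ and $3g-3$ for disjoint curves.
The curves of a pants decomposition satisfy \eqref{eq: labels} if we assign all of them the same vector in a space of dimension one.
Hence an argument that uses only \eqref{eq: labels} and the dimension of $V$ cannot replace the factor $3g-3$ by $2g-2$.
To close the gap, one must make further use of the fact that $\hat\gamma$ records the homology class of $\gamma$, or of the fact that the curves cross at most once.

\begin{thebibliography}{JMM96}

\bibitem[ABG19]{abg}
T. Aougab, I. Biringer, and J. Gaster, {\em Packing curves on surfaces with few intersections}, Int. Math. Res. Not. (2019); arXiv:1610.06514.

\bibitem[AG25]{ag}
T. Aougab and J. Gaster, {\em From arcs to curves: quadratic growth of 1-systems}, arXiv:2508.05555, version of November 2026.

\bibitem[Coh06]{cohn}
P. M. Cohn, {\em Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

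\bibitem[Dic11]{dicks}
W. Dicks, {\em Simplified Mineyev}, preprint (2011).

\bibitem[Gre18]{greene}
J. E. Greene, {\em On curves intersecting at most once}, arXiv:1807.05658.

\bibitem[Hae79]{haemers}
W. Haemers, {\em On some problems of Lov\'asz concerning the Shannon capacity of a graph}, IEEE Trans. Inform. Theory {\bf 25} (1979), 231--232.

\bibitem[HP25]{hp}
A. Hubard and H. Parlier, {\em Crossing number inequalities for curves on surfaces}, arXiv:2504.00916.

\bibitem[JL23]{jl}
A. Jaikin-Zapirain and M. Linton, {\em On the coherence of one-relator groups and their group algebras}, arXiv:2303.05976.

\bibitem[JMM96]{jmm}
M. Juvan, A. Malni{\v c}, and B. Mohar, {\em Systems of curves on surfaces}, J. Combin. Theory Ser. B {\bf 68} (1996), 7--22.

\bibitem[Lew74]{lewin}
J. Lewin, {\em Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. {\bf 192} (1974), 339--346.

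\bibitem[MRT14]{mrt}
J. Malestein, I. Rivin, and L. Theran, {\em Topological designs}, Geom. Dedicata {\bf 168} (2014), 221--233.

\bibitem[Min12]{mineyev}
I. Mineyev, {\em Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. (2) {\bf 175} (2012), 393--414.

\bibitem[Moh20]{mohar}
B. Mohar, {\em On a conjecture by Anthony Hill}, preprint (2020).

\bibitem[Prz15]{prz}
P. Przytycki, {\em Arcs intersecting at most once}, Geom. Funct. Anal. {\bf 25} (2015), 658--670.

\bibitem[ST26]{st}
Y. Shomroni and N. Ta Shma, {\em Probabilistic Hanna Neumann conjectures}, arXiv:2601.00053.

\bibitem[SW00]{sw}
H. Short and B. Wiest, {\em Orderings of mapping class groups after Thurston}, Enseign. Math. (2) {\bf 46} (2000), 279--312.

\end{thebibliography}

\end{document}
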